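\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Critical blow-up of damped semilinear wave equation with potential by a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikeda, Tu and Wang recently proved blow-up at the Strauss exponent, with the lifespan bound $\exp(C\eps^{-p(p-1)})$, for the wave equation with non-radial scattering damping and short range potential. We give a short proof of their theorem. The equation is tested against one function, cut off logarithmically in time, and the lifespan bound follows from Young's inequality. No differential inequality or iteration is needed. The elliptic estimates reduce to comparison with explicit functions on a ball. All dimensions $n\ge2$ are treated together, and potentials of inverse-square decay are allowed as well.
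\end{abstract}

\section{Introduction and main results}

Small solutions of $u_{tt}-\Delta u=|u|^p$ in $\R^n$, $n\ge2$, change their behavior at the Strauss exponent $p_S(n)$, the number $p>1$ for which
\begin{equation}\label{strauss}
(n-1)p^2-(n+1)p-2=0.
\end{equation}
Blow-up below this exponent is due to John \cite{John}, Glassey \cite{Glassey} and Sideris \cite{Sideris}; for global existence above it, see Georgiev, Lindblad and Sogge \cite{GLS}. Blow-up at $p=p_S(n)$ was proved by Schaeffer \cite{Schaeffer} for $n=2,3$, and by Yordanov and Zhang \cite{YZ06} and Zhou \cite{Zhou} for $n\ge4$. In the latter dimensions, Takamura and Wakasa \cite{TW} bounded the lifespan for data of size $\eps$ by $\exp(C\eps^{-p(p-1)})$. Simpler proofs were then found by Zhou and Han \cite{ZH}, Wakasa and Yordanov \cite{WY}, and Ikeda, Sobajima and Wakasa \cite{ISW}. These proofs first derive a lower bound for an integral of $|u|^p$, and then insert it into a nonlinear differential or integral inequality.

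We are concerned with the perturbed problem
\begin{equation}\label{pde}
\begin{cases}
u_{tt}-\Delta u+D(x)u_t+V(x)u=|u|^p, & t>0,\ x\in\R^n,\\
u(0,x)=\eps f(x),\quad u_t(0,x)=\eps g(x), & x\in\R^n,
\end{cases}
\end{equation}
whose coefficients are only assumed to be measurable, with
\begin{equation}\label{DV}
0\le D(x)\le\frac{\mu_1}{(1+|x|)^\beta},\qquad
0\le V(x)\le\frac{\mu_2}{(1+|x|)^\gamma},\qquad \beta>1,\quad\gamma\ge2.
\end{equation}
Yordanov and Zhang \cite{YZ05} obtained subcritical blow-up for $D=0$, $\gamma>2$ and $n\ge3$. For $V=0$, the critical case was treated by Lai and Tu \cite{LT} when $\beta>2$ and $n\ge3$, and by Lai, Liu, Tu and Wang \cite{LLTW} when $\beta>1$ and $n\ge2$. The test functions in \cite{LLTW} are built from positive solutions of
\begin{equation}\label{elliptic}
\Delta\phi_\la=(\la^2+\la D(x)+V(x))\phi_\la .
\end{equation}

The critical case with both coefficients present and $\gamma>2$ was settled by Ikeda, Tu and Wang \cite{ITW}, whose proof is the only one we know. They determine the size of the radial solution of \eqref{elliptic} for the majorants of $D$ and $V$, uniformly as $\la\to0$. This uses a Riccati equation for $|x|>1/\la$ and a comparison with the zero-energy solution for $|x|<1/\la$, with separate computations for $n=2$. An exhaustion argument then gives non-radial solutions, and the proof ends with the two-step scheme of \cite{ISW,LLTW}.

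The purpose of this paper is to simplify both the elliptic and the nonlinear part of that proof. In the elliptic part, a lower bound for $\phi_\la$ which is uniform in $\la$ turns out to be needed only where $\la|x|$ is large, and there one explicit barrier provides it. In the rest of the light cone, H\"older's inequality in the parameter $\la$ takes its place, so the zero-energy solution never appears. In the nonlinear part, we use the single test function
\begin{equation}\label{outline}
\Bigl(1-\frac{\ln(\tau/\tau_0)}{S}\Bigr)^{2p'}
\Bigl(S^{1/p'}e^{-\tau}\phi_1(x)+\sum_{\la=\frac12,\frac14,\dots}\la^q e^{-\la\tau}\phi_\la(x)\Bigr),
\end{equation}
where $p'=\frac p{p-1}$, $q=\frac{n-1}2-\frac1p$, and the shifted time $\tau=t+\tau_0$ runs over $[\tau_0,\tau_0e^S]$. Because of the large coefficient of $\phi_1$, the initial data contribute at least a multiple of $\eps S^{1/p'}$. After Young's inequality, the cut-off contributes $O(S^{2-p'})$. Comparing the two gives $S\le C\eps^{-p(p-1)}$.

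Several ingredients come from earlier work. The exponential test function is due to Yordanov and Zhang \cite{YZ05,YZ06}, the exponent $q$ is that of \cite{Zhou,ZH}, and the sum in \eqref{outline} is a dyadic form of the integral introduced by Wakasa and Yordanov \cite{WY}. The Dirichlet problem defining $\phi_\la$ below, with its upper bound, is taken from \cite{ITW}. Absorbing the solution by Young's inequality is the method of Mitidieri and Pokhozhaev \cite{MP}. Logarithmic cut-offs are a known device for critical problems; see Torebek \cite{Torebek} and the references there, and in particular Maeder-Wolland and Takamura \cite{MT}, who use one in time for wave equations with a weighted nonlinearity $|\nabla u|^p$. What makes such a cut-off yield the critical lifespan bound for $|u|^p$ is the coefficient $S^{1/p'}$, which we have not seen elsewhere.

We use the same class of solutions as \cite{ITW}.

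\begin{defn}
Given $(f,g)\in H^1(\R^n)\times L^2(\R^n)$, an energy solution of \eqref{pde} on $[0,T_*)$ is a function
\[
u\in C([0,T_*),H^1(\R^n))\cap C^1([0,T_*),L^2(\R^n))\cap L^p_{\rm loc}([0,T_*)\times\R^n)
\]
which takes the initial data in \eqref{pde} and satisfies
\begin{multline}\label{weak}
\int_{\R^n}u_t\Psi\,dx\,\Big|_{t=0}^{t=T}
+\int_0^T\!\!\int_{\R^n}\bigl(-u_t\Psi_t+\nabla u\cdot\nabla\Psi+(Du_t+Vu)\Psi\bigr)\,dx\,dt\\
=\int_0^T\!\!\int_{\R^n}|u|^p\Psi\,dx\,dt
\end{multline}
whenever $0\le T<T_*$ and $\Psi\in C_0^\infty([0,T_*)\times\R^n)$. The lifespan $T_\eps$ is the supremum of those $T_*$ for which a solution exists.
\end{defn}

For $\gamma>2$, the following result is \cite[Theorem 1.1]{ITW}. The endpoint $\gamma=2$ requires no additional argument.

\begin{thm}[Critical blow-up and lifespan]\label{main}
Suppose that $n\ge2$, $p=p_S(n)$, and \eqref{DV} holds. Let $f\in H^1(\R^n)$ and $g\in L^2(\R^n)$ be nonnegative, not both zero, and supported in $B_R$. If $\eps>0$ and $u$ is an energy solution of \eqref{pde} on $[0,T_\eps)$ with
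\begin{equation}\label{support}
\supp u(t,\cdot)\subset B_{t+R},
\end{equation}
then $T_\eps$ is finite. Furthermore, there is a constant $C$, independent of $\eps$, such that
\begin{equation}\label{lifespan}
T_\eps\le\exp\bigl(C\eps^{-p(p-1)}\bigr)\qquad\text{for }0<\eps\le1.
\end{equation}
\end{thm}

Section 2 contains the bounds for $\phi_\la$. In Section 3 we define the test function and estimate one integral. Theorem \ref{main} is proved in Section 4. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n,\beta,\mu_1,\mu_2,R$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$.

\section{Bounds for the non-radial solution $\phi_\la(x)$}

We use two standard facts \cite[Theorems 8.1 and 8.3]{GT}. Let $\Omega$ be a ball or an annulus, and let $0\le Q\in L^\infty(\Omega)$. First, the Dirichlet problem for $(-\Delta+Q)\phi=0$ with smooth boundary values has a unique weak solution in $H^1(\Omega)$. Second, the comparison principle holds: if $v_1,v_2\in H^1(\Omega)$ satisfy $(-\Delta+Q)v_1\le(-\Delta+Q)v_2$ weakly and $v_1\le v_2$ on $\partial\Omega$, then $v_1\le v_2$ in $\Omega$. Inequalities are understood almost everywhere, and on spheres in the sense of traces.

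Let $\Phi(y)$ be the mean value of $e^{y\cdot\omega}$ over $\omega\in\mathbb S^{n-1}$. It has the well-known properties (see \cite{YZ06})
\begin{equation}\label{Phi}
\Delta\Phi=\Phi,\qquad 0<\Phi(y)\le e^{|y|},\qquad \Phi(y)\simeq(1+|y|)^{-\frac{n-1}2}e^{|y|}.
\end{equation}
The last one follows from $\Phi(y)=c_ne^{|y|}\int_0^2e^{-|y|s}(s(2-s))^{\frac{n-3}2}\,ds$.

\begin{lem}\label{lem:phi}
Assume \eqref{DV}. There are constants $K\ge1$ and $c_0>0$, depending only on $n,\beta,\mu_1,\mu_2$, with the following property. For $L>K$ and $0<\la\le1$, the solution $\phi_\la\in H^1(B_L)$ of \eqref{elliptic} with boundary values $\Phi(\la x)$ satisfies
\begin{align}
0\le\phi_\la(x)&\le\Phi(\la x) &&\text{for }|x|<L,\label{upper}\\
\phi_\la(x)&\ge1 &&\text{for }K/\la\le|x|<L,\label{lower}\\
\phi_1(x)&\ge c_0 &&\text{for }|x|<L.\label{positive}
\end{align}
\end{lem}

\begin{proof}
Since $D,V\ge0$, comparison with $0$ and with $\Phi(\la x)$ gives \eqref{upper}.

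To prove \eqref{lower}, put $\varphi(y)=\phi_\la(y/\la)$, $r=|y|$, $\mu=\mu_1+\mu_2$ and $\delta=\min(\beta-1,1)$. Then $\Delta\varphi=(1+W)\varphi$ in $B_{\la L}$, where, by \eqref{DV} and $\la\le1$,
\[
0\le W(y):=\la^{-1}D(y/\la)+\la^{-2}V(y/\la)\le\mu r^{-1-\delta}\qquad(r\ge1).
\]
Our barrier is $w=r^{-m}e^r$ with $m=\frac{n-1}2+\delta$. Differentiation gives
\[
(1-\Delta)w=\Bigl(\frac{2\delta}r-\frac{m(m+2-n)}{r^2}\Bigr)w\ge\frac\delta r\,w
\qquad\text{for }r\ge r_0:=\max(1,m^2/\delta).
\]
By \eqref{Phi}, we have $C_0^{-1}r^\delta w\le\Phi\le C_0r^\delta w$ for $r\ge1$, with $C_0=C_0(n)$. Set $A=C_0\max(\mu/\delta,r_0^\delta)$. If the annulus $r_0<r<\la L$ is nonempty, then on it
\[
(1-\Delta)(\Phi-\varphi)=W\varphi\le W\Phi\le\frac{\mu C_0}r\,w\le(1-\Delta)(Aw).
\]
Moreover, $\Phi-\varphi\le\Phi\le Aw$ on its inner boundary, and $\Phi-\varphi=0$ on its outer boundary. The comparison principle yields
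\[
\varphi\ge\Phi-Aw\ge(C_0^{-1}r^\delta-A)\,r^{-m}e^r\qquad(r_0<r<\la L).
\]
The right-hand side is independent of $\la$ and $L$, and tends to infinity with $r$. Choosing $K\ge r_0$ so that it is at least $1$ for $r\ge K$, we get \eqref{lower}.

Finally, let $M=\sqrt{1+\mu}$. The function $e^{M(x_1-K)}$ is a subsolution for $-\Delta+1+D+V$, and on $\partial B_K$ it is at most $1\le\phi_1$. Hence $\phi_1\ge c_0:=e^{-2MK}$ in $B_K$. Together with \eqref{lower}, this proves \eqref{positive}.
\end{proof}

\section{Test function $b(t,x)$ and its integral estimate}

From now on $p=p_S(n)$, $p'=\frac p{p-1}$ and $q=\frac{n-1}2-\frac1p$. We record that
\begin{equation}\label{exponents}
q>0,\qquad q+1=\frac{n-1}2+\frac1{p'},\qquad n-q=2p'-1,\qquad p'<n.
\end{equation}
Indeed, \eqref{strauss} gives $(n-1)p>2$, which is the first relation. The second is the definition of $q$, the third is a rearrangement of \eqref{strauss}, and the fourth follows from $2p'<n+1$. We also use the elementary bound
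\begin{equation}\label{sum}
\sum_{\la\in\Lambda}\la^ae^{-\la s}\le C_a\,s^{-a}\quad(a,s>0),
\qquad\text{where }\Lambda=\{1,\tfrac12,\tfrac14,\dots\}.
\end{equation}
To see it, split the sum at $\la s=1$ and compare each part with a geometric series.

Let $S\ge1$ be a parameter, on which no implicit constant will depend. Set
\[
\tau_0=R+2K,\qquad L=\tau_0e^S,\qquad T=L-\tau_0,\qquad\tau=t+\tau_0 .
\]
With $\phi_\la$ given by Lemma \ref{lem:phi} on $B_L$, let
\[
\psi_\la(t,x)=e^{-\la\tau}\phi_\la(x),\qquad a_1=S^{1/p'},\qquad a_\la=\la^q\quad(\la<1),
\]
so that $\la^q\le a_\la\le S\la^q$ for all $\la\in\Lambda$. We define
\begin{equation}\label{bE}
b=\sum_{\la\in\Lambda}a_\la\psi_\la,\qquad
E=\sum_{\la\in\Lambda}a_\la\Bigl(\la+\frac1{|x|}\Bigr)\psi_\la .
\end{equation}
Here $b$ is the second factor in \eqref{outline}, and $E$ will control the error caused by the time cut-off. On the cone
\[
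\Gamma=\{(t,x):0\le t\le T,\ |x|<t+R\}
\]
we have $\sigma:=\tau-|x|\ge1$, and $0\le\psi_\la\le e^{-\la\sigma}$ by \eqref{Phi} and \eqref{upper}. Thus $b$ is bounded on $\Gamma$. It is positive there by \eqref{positive}.

\begin{lem}\label{lem:b}
For $0\le t\le T$,
\begin{equation}\label{capacity}
\int_{B_{t+R}}E^{p'}b^{1-p'}\,dx\lesssim S\,\tau^{p'-1}.
\end{equation}
\end{lem}

\begin{proof}
We divide $B_{t+R}$ into two regions.

(1) $|x|\le\tau/2$. Here $\psi_\la\le e^{-\la\tau/2}$. H\"older's inequality for the sum defining $E$, with weights $a_\la\psi_\la$, and then \eqref{sum} give
\begin{align*}
E^{p'}b^{1-p'}&\le\sum_{\la\in\Lambda}a_\la\Bigl(\la+\frac1{|x|}\Bigr)^{p'}\psi_\la\\
&\le S|x|^{-p'}\sum_{\la\in\Lambda}\la^q(1+\la\tau)^{p'}e^{-\la\tau/2}
\lesssim S|x|^{-p'}\tau^{-q}.
\end{align*}
By \eqref{exponents}, the integral over this region is $\lesssim S\tau^{n-p'-q}=S\tau^{p'-1}$.

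(2) $|x|>\tau/2$. Since $\tau\ge2K$, there is $\la\in\Lambda$ with $2K\le\la\tau<4K$. For this $\la$ we have $\la|x|\ge K$, so \eqref{lower} implies
\begin{equation}\label{b-lower}
b\ge\la^qe^{-4K}\gtrsim\tau^{-q}.
\end{equation}
Next we estimate $E$. The terms with $\la\tau\le1$ have $\la<1$ and are at most $3\la^q/\tau$, so their sum is $\lesssim\tau^{-q-1}$. For the terms with $\la\tau>1$, \eqref{Phi} and \eqref{upper} give
\[
\Bigl(\la+\frac1{|x|}\Bigr)\psi_\la\lesssim\la(\la\tau)^{-\frac{n-1}2}e^{-\la\sigma}.
\]
Using the second relation in \eqref{exponents}, then \eqref{sum} and $\sigma\le\tau$, we obtain
\begin{align*}
E&\lesssim\tau^{-\frac{n-1}2}\Bigl(\tau^{-1/p'}+S^{1/p'}e^{-\sigma}+\sum_{\la\in\Lambda}\la^{1/p'}e^{-\la\sigma}\Bigr)\\
&\lesssim\tau^{-\frac{n-1}2}\bigl(S^{1/p'}e^{-\sigma}+\sigma^{-1/p'}\bigr).
\end{align*}
Since $q(p'-1)-\frac{n-1}2p'=1-p'-q=p'-n$, this and \eqref{b-lower} yield
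\[
E^{p'}b^{1-p'}\lesssim\tau^{p'-n}\bigl(Se^{-\sigma}+\sigma^{-1}\bigr).
\]
In polar coordinates, the integral over this region is therefore
\[
\lesssim\tau^{p'-1}\int_1^\tau\bigl(Se^{-\sigma}+\sigma^{-1}\bigr)\,d\sigma
\le\tau^{p'-1}(S+\ln\tau).
\]
As $\ln\tau\le S+\ln\tau_0\lesssim S$, the lemma follows.
\end{proof}

\section{Proof of the main theorem}

Let $S\ge1$ be any number such that $T=\tau_0(e^S-1)<T_\eps$, and keep the notation of Section 3. Define
\[
\eta(t)=\Bigl(1-\frac{\ln(\tau/\tau_0)}S\Bigr)^{2p'},\qquad0\le t\le T.
\]
Then $\eta\in C^2([0,T])$, $\eta'\le0$, $\eta(0)=1$ and $\eta(T)=\eta'(T)=0$. Since $2p'-2=2p'/p$ and $S\ge1$, differentiation gives $|\eta'|+\tau|\eta''|\lesssim\eta^{1/p}/(S\tau)$. On $\Gamma$ we also have $\tau^{-1}+D\lesssim|x|^{-1}$, and hence
\begin{equation}\label{cutoff}
|\eta''-(2\la+D)\eta'|\lesssim\frac{\eta^{1/p}}{S\tau}\Bigl(\la+\frac1{|x|}\Bigr).
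\end{equation}

For $\la\in\Lambda$, we insert $\Psi=\eta\psi_\la=h(t)\phi_\la(x)$, where $h=\eta e^{-\la\tau}$, into \eqref{weak}. To justify this, note that for $t\le T$ the solution vanishes outside $\overline B_{T+R}\subset B_L$, by \eqref{support}. We may thus cut off $\phi_\la$ near $\partial B_L$ and mollify it. The approximations are uniformly bounded, and converge in $H^1$ and almost everywhere. Approximating also $h$ in $C^1([0,T])$ by smooth functions, we can pass to the limit in every term of \eqref{weak}.

Since $u(t)\in H^1_0(B_L)$, equation \eqref{elliptic} gives
\[
\int_{B_L}\nabla u\cdot\nabla\phi_\la\,dx=-\int_{B_L}(\la^2+\la D+V)u\phi_\la\,dx .
\]
We substitute this in \eqref{weak} and integrate by parts in $t$, using $h(T)=h'(T)=0$ and
\[
h''-\la^2h-D(h'+\la h)=e^{-\la\tau}\bigl(\eta''-(2\la+D)\eta'\bigr).
\]
The result is
\begin{multline}\label{identity}
\eps\int_{B_R}\bigl(g+(\la+D-\eta'(0))f\bigr)\psi_\la(0,x)\,dx+\iint_\Gamma|u|^p\eta\psi_\la\,dx\,dt\\
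=\iint_\Gamma u\,\bigl(\eta''-(2\la+D)\eta'\bigr)\psi_\la\,dx\,dt .
\end{multline}
The first term is nonnegative for every $\la$. By \eqref{positive}, for $\la=1$ it is at least $c_1\eps$, where
\[
c_1=c_0e^{-\tau_0}\int_{B_R}(f+g)\,dx>0
\]
is independent of $S$ and $\eps$.

Now estimate the right-hand side of \eqref{identity} by \eqref{cutoff}, multiply by $a_\la$, and sum over $\la\in\Lambda$ by monotone convergence. Young's inequality $XY\le X^p+Y^{p'}$ with $X=|u|(\eta b)^{1/p}$ then gives
\begin{align*}
c_1\eps S^{1/p'}+\iint_\Gamma|u|^p\eta b\,dx\,dt
&\le C\iint_\Gamma|u|\,\eta^{1/p}\frac E{S\tau}\,dx\,dt\\
&\le\iint_\Gamma|u|^p\eta b\,dx\,dt+C^{p'}\iint_\Gamma\frac{E^{p'}b^{1-p'}}{(S\tau)^{p'}}\,dx\,dt .
\end{align*}
The integral of $|u|^p\eta b$ is finite, because $u\in L^p(\Gamma)$ and $b$ is bounded. We cancel it and apply Lemma \ref{lem:b} to get
\begin{equation}\label{final}
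c_1\eps S^{1/p'}\lesssim S^{1-p'}\int_0^T\frac{dt}\tau=S^{2-p'}.
\end{equation}
Since $p'+\frac1{p'}-2=\frac1{p(p-1)}$, this says that $S\le C_1\eps^{-p(p-1)}$, with $C_1$ independent of $S$ and $\eps$.

Consequently, the number $S=1+C_1\eps^{-p(p-1)}$ cannot satisfy $\tau_0(e^S-1)<T_\eps$. For every $\eps>0$ we thus have
\[
T_\eps\le\tau_0\exp\bigl(1+C_1\eps^{-p(p-1)}\bigr)<\infty .
\]
For $\eps\le1$, this gives \eqref{lifespan} with $C=C_1+1+\ln\tau_0$, and Theorem \ref{main} is proved. \qed

\begin{rem}
The choice of $a_1$ comes from an optimization. With an arbitrary $a_1=N\ge1$, the same computation turns \eqref{final} into $c_1\eps N\lesssim S^{1-p'}(N^{p'}+S)$, and $N=S^{1/p'}$ balances the two terms. The unweighted choice $N=1$ gives only $c_1\eps\lesssim S^{2-p'}$, which does not bound $S$ when $n\le4$.
\end{rem}

\end{document}
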